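\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{T}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\spr}{spr}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Almost All Decomposition Numbers of a Spread Block Are Nonzero]{Almost All Decomposition Numbers of a Spread Block Are Nonzero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
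Regularization and the Mullineux involution give conditions under which a decomposition number of $\mathcal S_n$ or of its Iwahori-Hecke algebra must vanish. We ask how often such a number actually vanishes. For the blocks of weight $w$ whose abacus runners are at least $\sqrt w\log w$ rows apart, we prove that almost every decomposition number is nonzero, and even exponentially large, as $w\to\infty$. This holds over every field. The main step is a proof that almost all Littlewood-Richardson coefficients indexed by partitions of comparable sizes are exponentially large. Blocks with small cores are not covered, and we end with a conjecture about them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mathcal H=\mathcal H_{\mathbb F,q}(\mathcal S_n)$ be the Iwahori-Hecke algebra of the symmetric group, with finite quantum characteristic $b\ge2$. The group algebra in characteristic $p$ is the case $q=1$, $b=p$. The decomposition number $d_{\lambda,\mu}=[S^\lambda:D^\mu]$ counts the occurrences of the simple module $D^\mu$, for $\mu$ a $b$-regular partition, in the Specht module $S^\lambda$. No general rule is known even for deciding whether it is zero.

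There are three classical necessary conditions for $d_{\lambda,\mu}\neq0$. First, $\lambda$ and $\mu$ must lie in the same block. Second, James's regularization theorem \cite{James} requires $\mu\unrhd\lambda^{\Reg_b}$. Third, the Mullineux involution $\M_b$ turns this into $\mu^{\M_b}\unrhd\lambda^{\Tr\Reg_b}$. The interaction between the last two conditions was studied by Bessenrodt, Olsson and Xu \cite{BOX}. Wang and Yue \cite{WY} extended that work to a two-parameter regularization, and conjectured that this map locates further entries equal to $1$ in the decomposition matrix. Fayers \cite{Fayers} later related these regularizations to crystals. All of this concerns extreme entries of a row or a column. It leaves open what happens at a typical entry.

One might expect a typical entry to be zero. The decomposition matrix is unitriangular for the dominance order, and Pittel \cite{PittelDom} proved that two random partitions of $n$ are almost never comparable. Moreover, Chuang, Miyachi and Tan \cite{CMT} showed that over $\mathbb C$, when $b$ is large compared with the weight $w$, a generic column has only $2^w$ nonzero entries.

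We show that for fixed $b$ and large $w$ the opposite can happen. The \emph{spread} $\spr(B)$ of a block is the least distance, measured in rows, between the ends of two runners on the abacus of its core (Definition~\ref{def:spread}). Our main theorem is the following.

\begin{restatable}{Theorem}{mainthm}\label{thm:main}
For each $b\ge2$ there are a constant $c>0$ and a function $\eta(w)$, tending to $0$ as $w\to\infty$, with the following property. Let $\mathcal H$ have quantum characteristic $b$, over any field, and let $B$ be a block of $\mathcal H$ of weight $w\ge1$ with
\begin{equation*}
\spr(B)\ge\sqrt w\log w .
\end{equation*}
Then, after deleting a proportion at most $\eta(w)$ of the rows and of the columns from the decomposition matrix of $B$, every remaining entry satisfies $d_{\lambda,\mu}\ge \exp(cw)$.
\end{restatable}

In such a block, almost every Specht module has almost every simple module as a composition factor. In particular, no vanishing criterion, whether it comes from regularization or from elsewhere, can apply to a positive proportion of the entries. For large $w$ the hypothesis holds for every Rouquier block. It also holds for almost all blocks of weight $w$, as soon as one counts cores up to a size much larger than $w\log^2w$ (Remark~\ref{rem:most}). It fails for principal blocks, and we have not been able to treat them.

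For Rouquier blocks over $\mathbb C$, Leclerc and Miyachi \cite{LM} and Chuang and Tan \cite{CT} expressed $d_{\lambda,\mu}$ through Littlewood-Richardson coefficients. Their formula reduces Theorem~\ref{thm:main} to a statement about those coefficients, which is the new ingredient of the paper.

\begin{Theorem}\label{thm:LR}
For each $\tau>0$ there is $c>0$ with the following property. Let $\alpha\vdash k$, $\beta\vdash n-k$ and $\nu\vdash n$ be uniformly random, where $k,n-k\ge\tau^2n$. Then $c^\nu_{\alpha,\beta}\ge\exp(cn)$ with probability tending to $1$ as $n\to\infty$, uniformly in $k$.
\end{Theorem}

The closest result we know concerns the \emph{largest} coefficient, whose growth was found by Stanley and refined by Pak, Panova and Yeliussizov \cite{PPY}. By the work of Klyachko \cite{Klyachko} and of Knutson and Tao \cite{KT}, positivity of a given coefficient is equivalent to Horn's recursively defined system of inequalities. We verify the whole system for random partitions. The idea is to write the limit shape, which is convex, as a superposition of staircases. For three staircases, the slack in any Horn inequality is at least the slack in a dominance inequality.

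Section 2 collects what we need about abacuses, Littlewood-Richardson coefficients and random partitions. Section 3 develops the staircase decomposition and proves both theorems. Section 4 records some consequences and states the conjecture for the remaining blocks.

\section{Preliminaries}

For a partition $\lambda$ we write $|\lambda|$ for its size, $l(\lambda)$ for its number of nonzero parts and $\lambda^{\Tr}$ for its transpose. We put $\lambda_i=0$ for $i>l(\lambda)$. The partition $\lambda+\mu$ has parts $\lambda_i+\mu_i$, and $\lambda\cup\mu$ has the parts of $\lambda$ and of $\mu$ together. We write $x_+=\max(x,0)$. Logarithms are natural.

Let $d^0_{\lambda,\mu}$ denote the decomposition number over $\mathbb C$ at a primitive $b$th root of unity. The decomposition matrix of $\mathcal H$ is the product of $(d^0_{\lambda,\mu})$ and a unitriangular matrix with nonnegative entries \cite[Chapter 6]{Mathas}. Hence
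\begin{equation}\label{eq:adj}
d_{\lambda,\mu}\ge d^0_{\lambda,\mu}.
\end{equation}

\subsection{Cores and Quotients}
The \emph{beads} of $\lambda$ are the integers $\lambda_i-i$ for $i\ge1$. All other integers are \emph{gaps}, and the congruence classes modulo $b$ are \emph{runners}. Adding a box of residue $i$ moves a bead from $x-1$ to a gap $x\equiv i$. A block $B$ consists of the partitions with a given $b$-core and a given weight $w$.

\begin{Definition}\label{def:spread}
Take the least gap of the core of $B$ on each runner, and list these as $r_0<\dots<r_{b-1}$. We call $r_j+b\mathbb Z$ \emph{runner $j$}, and define
\[
\spr(B)=\min_{1\le j\le b-1}\frac{r_j-r_{j-1}}{b}.
\]
For $\lambda$ in $B$, the beads on runner $j$ are $r_j+b(\lambda^{(j)}_i-i)$, $i\ge1$, for a unique partition $\lambda^{(j)}$. The tuple $(\lambda^{(0)},\dots,\lambda^{(b-1)})$ is the \emph{quotient} of $\lambda$.
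\end{Definition}

The quotient is a bijection from $B$ to the set of $b$-tuples of partitions of total size $w$. The number of $b$-regular partitions in $B$ equals the number of $(b-1)$-tuples of partitions of total size $w$ \cite{JK,LLT}. The block is a \emph{Rouquier block} if $\spr(B)>w-1$.

\begin{Theorem}[\cite{LM,CT}; see also \cite{JLM}]\label{thm:rouquier}
Let $\lambda,\mu$ lie in a Rouquier block. Then $\mu$ is $b$-regular if and only if $\mu^{(0)}=\emptyset$, and in that case
\begin{equation}\label{eq:rouquier}
d^0_{\lambda,\mu}=\sum\ \prod_{j=0}^{b-1}c^{\mu^{(j)}}_{\alpha^j,\beta^j}\;c^{\lambda^{(j)}}_{\beta^j,(\alpha^{j+1})^{\Tr}},
\end{equation}
where the sum is over partitions $\alpha^0,\dots,\alpha^b,\beta^0,\dots,\beta^{b-1}$ with $\alpha^0=\alpha^b=\emptyset$.
\end{Theorem}

\begin{Example}
For $b=2$ the core $(1)$ has $(r_0,r_1)=(-1,2)$, so its block of weight $2$ is a Rouquier block. The partition $\mu=(5)$ has quotient $(\emptyset,(2))$. By \eqref{eq:rouquier}, $d^0_{\lambda,\mu}\ne0$ exactly for $\lambda=(5),(3,1,1),(1^5)$.
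\end{Example}

\subsection{Littlewood-Richardson Coefficients}
If $c^\nu_{\alpha,\beta}\neq0$, then $|\nu|=|\alpha|+|\beta|$ and $\nu\unlhd\alpha+\beta$. The coefficient counts integral hives with a given boundary, and a sum of hives is a hive \cite{KT}. The coefficient is also invariant under transposing all three partitions. Therefore, whenever $c^{\nu'}_{\alpha',\beta'}\ne0$,
\begin{equation}\label{eq:mono}
c^{\nu+\nu'}_{\alpha+\alpha',\,\beta+\beta'}\ge c^\nu_{\alpha,\beta}
\qquad\text{and}\qquad
c^{\nu\cup\nu'}_{\alpha\cup\alpha',\,\beta\cup\beta'}\ge c^\nu_{\alpha,\beta}.
\end{equation}

For a set $I=\{i_1<\dots<i_r\}$ of positive integers, put $\pi(I)=(i_r-r,\dots,i_1-1)$. Three such sets $I,J,K$ of the same cardinality form a \emph{Horn triple} if $c^{\pi(K)}_{\pi(I),\pi(J)}\neq0$.

\begin{Theorem}[\cite{Klyachko,KT}; see \cite{Fulton}]\label{thm:horn}
Suppose $|\nu|=|\alpha|+|\beta|$. Then $c^\nu_{\alpha,\beta}\ne0$ if and only if every Horn triple satisfies
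\[
\sum_{k\in K}\nu_k\le\sum_{i\in I}\alpha_i+\sum_{j\in J}\beta_j .
\]
\end{Theorem}

\subsection{Typical Partitions}
The \emph{scale} of a partition of $n$ is $T=\sqrt{6n}/\pi$. After dividing both coordinates by $T$, a uniformly random partition approaches the curve
\[
v(x)=-\log(1-e^{-x}),\qquad x>0,
\]
see \cite{Vershik,Pittel}. The function $v$ is decreasing and convex, with
\[
v'(x)=-\frac1{e^x-1},\qquad v''(x)=\frac1{4\sinh^2(x/2)},\qquad \max(e^{-x},-\log x)\le v(x)\le x-\log x .
\]
Horn's inequalities involve individual parts, so we also need control of both tails.

\begin{Definition}\label{def:typical}
Let $0<\delta\le\frac1{100}$. A partition $\lambda$ of scale $T$ is \emph{$\delta$-typical} if
\begin{enumerate}
\item $\lambda_1$ and $l(\lambda)$ are at most $(1+\delta)T\log T$;
\item $|\lambda_i-Tv(i/T)|\le\delta\,Tv(i/T)$ whenever $T^\delta\le i\le(1-\delta)T\log T$;
\item at most $\delta^2T$ of the integers in $[1,\delta T]$ are not parts of $\lambda$.
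\end{enumerate}
\end{Definition}

Estimates of the following kind are well known \cite{Fristedt,Pittel}. We include the short argument.

\begin{Lemma}\label{lem:typical}
For fixed $\delta$, the proportion of partitions of $n$ that are $\delta$-typical tends to $1$.
\end{Lemma}

\begin{proof}
Erd\H os and Lehner \cite{EL} proved that $\lambda_1/T-\log T$ has a limiting distribution. Transposing gives the same for $l(\lambda)$, and (1) follows.

For (2) and (3) we use Fristedt's measure \cite{Fristedt} on the set of all partitions, proportional to $e^{-|\lambda|/T}$. Conditioned on $|\lambda|=n$ it is uniform, and this event has probability of order $n^{-3/4}$. It is therefore enough to show that (2) and (3), for this fixed $T$, fail with probability smaller than any power of $T^{-1}$.

The differences $Z_j=\lambda_j-\lambda_{j+1}$ are independent geometric variables with means $a_j=(e^{j/T}-1)^{-1}\le T/j$. Comparing with an integral, the mean of $\lambda_i=\sum_{j\ge i}Z_j$ is
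\[
E_i=Tv(i/T)\bigl(1+O(1/i+1/T)\bigr).
\]
For $|s|\le\frac14(1+a_j)^{-1}$ we have
\[
\log\mathbb E\,e^{sZ_j}=-\log\bigl(1-a_j(e^s-1)\bigr)\le a_js+O\bigl(a_j(1+a_j)s^2\bigr).
\]
Chernoff's inequality then bounds the probability that $|\lambda_i-E_i|>\delta E_i/2$ by
\[
2\exp\bigl(-c_0\delta^2E_i/(1+T/i)\bigr),
\]
with $c_0>0$ absolute. In the range of (2), $E_i/(1+T/i)$ is at least a constant times $T^\delta$. A union bound proves (2).

The events ``$j$ is not a part'' are also independent, with probabilities $1-e^{-j/T}\le j/T$. The number of them that occur with $j\le\delta T$ has mean at most $\delta^2T/2+1$. By Hoeffding's inequality, (3) fails with probability exponentially small in $T$.
\end{proof}

\section{Staircase Decomposition and Proof of the Main Theorem}

We call the function $x\mapsto(A-x)_+$ the \emph{staircase} of side $A$. The limit shape is a superposition of staircases, since $v(x)=\int_0^\infty(t-x)_+v''(t)\,dt$. We cut this integral off at a point $L\ge1$ and set
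\begin{equation}\label{eq:super}
v_L(x)=\int_0^L(t-x)_+v''(t)\,dt,\qquad
f_T(x)=Tv_L(x/T)=\int_0^L(Tt-x)_+v''(t)\,dt .
\end{equation}

\begin{Definition}
Write $f_T[i]=\int_{i-1}^if_T(x)\,dx$. A partition $\lambda$ is \emph{$(T,L,\varepsilon)$-close} if
\[
f_{(1-\varepsilon)T}[i]\le\lambda_i\le f_{(1+\varepsilon)T}[i]\qquad\text{for all }i\ge1 .
\]
\end{Definition}

As in the continuous version of Horn's problem \cite{BL}, we identify a set $I$ of positive integers with $\bigcup_{i\in I}(i-1,i]$. We write $|\cdot|$ for Lebesgue measure. The next lemma compares an arbitrary Horn inequality for staircases with a dominance inequality.

\begin{Lemma}\label{lem:stair}
Let $(I,J,K)$ be a Horn triple, let $0<A_1,A_2\le A$, and put $s=|K\cap(0,A]|$. Then
\begin{multline}\label{eq:stair}
\int_I(A_1-x)_+\,dx+\int_J(A_2-x)_+\,dx-\int_K(A-x)_+\,dx\\
\ge\int_0^s\bigl[(A_1-u)_++(A_2-u)_+-(A-u)_+\bigr]\,du .
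\end{multline}
\end{Lemma}

\begin{Example}
Take $(A_1,A_2,A)=(3,4,5)$. The integrand on the right is $2-u$ on $[0,3]$, $-1$ on $[3,4]$ and $u-5$ on $[4,5]$. Its integral from $0$ to $s$ is positive for $0<s<5$ and vanishes at $s=5$. So these three staircases satisfy every Horn inequality.
\end{Example}

\begin{proof}[Proof of Lemma~\ref{lem:stair}]
Let $r$ be the common cardinality of $I,J,K$. Let $i,j,k$ be the increasing, measure-preserving parametrizations of these sets by $(0,r]$. Thus $i(u)-u=i_m-m\ge0$ for $u\in(m-1,m]$.

The partitions $\pi(K)$ and $\pi(I)+\pi(J)$ have the same size, and the second dominates the first. So the last $m$ of the $r$ entries of $\pi(K)$ have sum at least that of the last $m$ entries of $\pi(I)+\pi(J)$. Interpolating linearly in $m$ gives
\[
\int_0^s(k(u)-u)\,du\ge\int_0^s\bigl[(i(u)-u)+(j(u)-u)\bigr]\,du .
\]
It follows that
\[
\int_K(A-x)_+\,dx=\int_0^s(A-k(u))\,du\le\int_0^s\bigl[(A-i(u))_+-(j(u)-u)\bigr]\,du .
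\]
The function $(A-x)_+-(A_1-x)_+$ is nonincreasing, and $(A_2-x)_+$ is $1$-Lipschitz. Hence
\begin{align*}
(A-i(u))_+&\le(A_1-i(u))_++(A-u)_+-(A_1-u)_+,\\
-(j(u)-u)&\le(A_2-j(u))_+-(A_2-u)_+ .
\end{align*}
Substitute these bounds, and extend the integrals of $(A_1-i(u))_+$ and $(A_2-j(u))_+$ from $(0,s]$ to $(0,r]$. The result is \eqref{eq:stair}.
\end{proof}

We now integrate over the staircases. The slack provided by Lemma~\ref{lem:stair} can vanish when $K$ is almost empty or almost full in $(0,A]$. To absorb the errors, we apply the lemma either to the Horn inequality itself or to its complementary form.

\begin{Proposition}\label{prop:positive}
For each $\tau>0$ there is $\varepsilon\in(0,\frac1{16}]$ with the following property. Let $L\ge1$, $T^2=T_1^2+T_2^2$ and $T_1,T_2\ge\tau T>0$. Suppose that $\alpha,\beta,\nu$ are $(T_1,L,\varepsilon)$-close, $(T_2,L,\varepsilon)$-close and $(T,L,\varepsilon)$-close respectively, and that $|\alpha|+|\beta|=|\nu|$. Then $c^\nu_{\alpha,\beta}\neq0$.
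\end{Proposition}

\begin{proof}
For $0<x,y<1$ and $0\le\theta\le1$ put
\[
g_{x,y}(\theta)=\int_0^\theta\bigl[(x-u)_++(y-u)_+-(1-u)\bigr]\,du,
\qquad\text{so that}\qquad g_{x,y}(1)=\tfrac12(x^2+y^2-1).
\]
Suppose $x+y>1$. The integrand is convex, positive at $0$ and negative on $[\max(x,y),1)$. So $g_{x,y}$ first increases and then decreases, both strictly. When $x^2+y^2=1$ it is therefore positive on $(0,1)$. By compactness, there are $\gamma>0$ and a neighbourhood $U$ of the arc $\{x^2+y^2=1,\ x,y\ge\tau\}$ on which $0<x,y<1<x+y$ and
\begin{equation}\label{eq:gamma}
g_{x,y}(\theta)\ge\gamma\quad\text{and}\quad g_{x,y}(\theta)-g_{x,y}(1)\ge\gamma\qquad\text{for }\tfrac14\le\theta\le\tfrac34 .
\end{equation}

Fix a Horn triple $(I,J,K)$. By Theorem~\ref{thm:horn}, we must show that
\[
\Sigma=\sum_{i\in I}\alpha_i+\sum_{j\in J}\beta_j-\sum_{k\in K}\nu_k
=\sum_{k\notin K}\nu_k-\sum_{i\notin I}\alpha_i-\sum_{j\notin J}\beta_j
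\]
is nonnegative. The two expressions agree because $|\alpha|+|\beta|=|\nu|$. Put
\[
\theta(z)=\frac{|K\cap(0,z]|}{z},\qquad m(t)=t^2v''(t)=\Bigl(\frac{t}{2\sinh(t/2)}\Bigr)^2 .
\]
The function $\theta$ is continuous and piecewise smooth with $|\theta'(z)|\le1/z$. So it is $1$-Lipschitz as a function of $\log z$.

\smallskip
\emph{Case 1: $\theta(T)\le\frac12$.} Put $S=(1+\varepsilon)T$, $x=(1-\varepsilon)T_1/S$ and $y=(1-\varepsilon)T_2/S$. In the first expression for $\Sigma$, use the lower bounds for $\alpha,\beta$ and the upper bound for $\nu$. Expand these bounds by \eqref{eq:super}, and apply Lemma~\ref{lem:stair} with $(A_1,A_2,A)=(xSt,ySt,St)$. This gives
\begin{equation}\label{eq:slack}
\Sigma\ge S^2\int_0^L\psi(t)\,m(t)\,dt,
\end{equation}
where $\psi(t)=g_{x,y}(\theta(St))$. In this case set $\varphi(t)=\theta(St)$.

\smallskip
\emph{Case 2: $\theta(T)>\frac12$.} Put $S=(1-\varepsilon)T$, $x=(1+\varepsilon)T_1/S$ and $y=(1+\varepsilon)T_2/S$. In the second expression for $\Sigma$, use the lower bound for $\nu$ and the upper bounds for $\alpha,\beta$. The staircase of side $A$ has total integral $A^2/2$. So the contribution at $t$ is the left side of \eqref{eq:stair} minus $(A_1^2+A_2^2-A^2)/2$, again with $(A_1,A_2,A)=(xSt,ySt,St)$. Thus \eqref{eq:slack} holds with $\psi(t)=g_{x,y}(\theta(St))-g_{x,y}(1)$. In this case set $\varphi(t)=1-\theta(St)$.

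\smallskip
In both cases $|g_{x,y}(1)|\le3\varepsilon$, and $(x,y)\in U$ once $\varepsilon$ is small in terms of $\tau$. Since $g_{x,y}$ increases and then decreases, \eqref{eq:gamma} gives
\[
\psi\ge-3\varepsilon\ \text{ everywhere},\qquad
\psi\ge0\ \text{ where }\varphi\le\tfrac34,\qquad
\psi\ge\gamma\ \text{ where }\tfrac14\le\varphi\le\tfrac34 .
\]
Moreover $\varphi$ is $1$-Lipschitz in $\log t$, and $\varphi(1)\le\frac12+2\varepsilon\le\frac58$.

Let $\kappa=e^{1/8}$. The function $m$ is positive and continuous, tends to $1$ at $0$, and is asymptotic to $t^2e^{-t}$ at infinity. So there is an absolute constant $C$ such that
\[
\int_0^tm\le C\int_t^{\kappa t}m\quad(t\le1),\qquad
\int_t^\infty m\le C\int_{t/\kappa}^tm\quad(t\ge1).
\]
We finally require $3\varepsilon C\le\gamma$.

If $\varphi<\frac34$ on $[1,L]$, then $\psi\ge0$ there. Otherwise let $t_+$ be the least point of $[1,L]$ where $\varphi=\frac34$. The Lipschitz bound shows that $t_+\ge\kappa$ and that $\frac58\le\varphi\le\frac34$ on $[t_+/\kappa,t_+]$. Hence
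\[
\int_1^L\psi\,m\ge\gamma\int_{t_+/\kappa}^{t_+}m-3\varepsilon\int_{t_+}^\infty m\ge0 .
\]
Likewise, either $\varphi<\frac34$ on $(0,1]$, or there is a greatest point $t_-\le1/\kappa$ of this interval where $\varphi=\frac34$. In the latter case
\[
\int_0^1\psi\,m\ge\gamma\int_{t_-}^{\kappa t_-}m-3\varepsilon\int_0^{t_-}m\ge0 .
\]
So the right side of \eqref{eq:slack} is nonnegative. The choice of $\varepsilon$ depended only on $\tau$.
\end{proof}

The next lemma shows that typical partitions are close, and remain so after a few short rows are removed.

\begin{Lemma}\label{lem:close}
Let $0<\varepsilon\le\frac1{16}$, let $\delta$ be sufficiently small in terms of $\varepsilon$, and let $T$ be sufficiently large in terms of both. Let $\lambda$ be $\delta$-typical of scale $T$. Form $\tilde\lambda$ by deleting at most $\delta T$ parts of $\lambda$, each of size at most $\delta T$. If $|L-\log T|\le\delta\log T$, then $\tilde\lambda$ is $(T,L,\varepsilon)$-close.
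\end{Lemma}

\begin{proof}
For $i\le T$ we have $\lambda_i\ge(1-\delta)Tv(1)>\delta T$, so $\tilde\lambda_i=\lambda_i$. For $i>T$, fewer than $\delta i$ parts have been deleted. Thus, for all $i$,
\[
\lambda_{i'}\le\tilde\lambda_i\le\lambda_i,\qquad\text{where } i'=\lfloor(1+\delta)i\rfloor .
\]
Put $i_0=\lceil T^\delta\rceil$ and $i_1=\lfloor(1-\delta)T\log T\rfloor$.

\emph{Upper bound.} We may assume $i\le l(\lambda)$. Then $z=i/((1+\varepsilon)T)$ is at most $(1-\varepsilon/4)L$, and also at most $i_1/T$. Since
\[
v(z)-v_L(z)=v(L)+(L-z)|v'(L)|\le2(1+L)e^{-L}\le2(1+L)e^{-\varepsilon L/4}v(z),
\]
we get
\[
f_{(1+\varepsilon)T}[i]\ge(1+\varepsilon)Tv_L(z)\ge(1+\varepsilon/2)Tv(z).
\]
If $i<i_0$, then $v(z)\ge(1-\delta)\log T$, and the right side is at least $\lambda_1$ by Definition~\ref{def:typical}(1). If $i\ge i_0$, put $h=\min(i,i_1)$. Then $z\le h/T$, and the right side is at least $\lambda_h\ge\lambda_i$ by Definition~\ref{def:typical}(2).

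\emph{Lower bound.} Put $S=(1-\varepsilon)T$. If $i\le i_0$, then
\[
f_S[i]\le\int_0^1Sv(x/S)\,dx\le S(\log S+2)\le(1-3\delta)T\log T\le\lambda_{2i_0}\le\lambda_{i'} .
\]
If $i>i_0$, then $f_S[i]\le Sv_L((i-1)/S)$ and $(i-1)/S\ge(1+\varepsilon/2)i'/T$. When $i'\le i_1$, this gives $f_S[i]\le(1-\varepsilon)Tv(i'/T)\le\lambda_{i'}$. When $i'>i_1$, it gives $(i-1)/S\ge L$, so $f_S[i]=0$.
\end{proof}

To pass from positivity to exponential growth, we will find one large coefficient among the short rows.

\begin{Lemma}\label{lem:seed}
Let $\rho=(N-1,\dots,1,0)$. There is a partition $\sigma$ with $l(\sigma)\le N$ and $\sigma_1<2N$ such that
\[
c^\sigma_{\rho,\rho}\ge(4/3)^{\binom N2}(2N)^{-N}.
\]
\end{Lemma}

\begin{proof}
The irreducible representation $V_\rho$ of $GL_N(\mathbb C)$ has dimension $2^{\binom N2}$. Let $V_\sigma$ be a constituent of $V_\rho\otimes V_\rho$ and put $y=\sigma+\rho$. Then $y\unlhd3\rho$. For $1\le k<N$,
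\[
\sum_{i=1}^{N-k}(y_i-y_{i+k})=\sum_{i\le k}y_i-\sum_{i>N-k}y_i\le3k(N-k).
\]
By the inequality of arithmetic and geometric means, $\prod_i(y_i-y_{i+k})\le(3k)^{N-k}$. Weyl's formula now gives $\dim V_\sigma\le3^{\binom N2}$. So $V_\rho\otimes V_\rho$ has at least $(4/3)^{\binom N2}$ constituents, counted with multiplicity. There are at most $(2N)^N$ possible labels $\sigma$.
\end{proof}

\begin{Proposition}\label{prop:large}
For each $\tau\in(0,1)$ there are $\delta,c>0$ and $n_0$ with the following property. Suppose $\alpha,\beta,\nu$ are $\delta$-typical, $|\alpha|+|\beta|=|\nu|=n\ge n_0$, and $|\alpha|,|\beta|\ge\tau^2n$. Then $c^\nu_{\alpha,\beta}\ge\exp(cn)$.
\end{Proposition}

\begin{proof}
Take $\varepsilon$ from Proposition~\ref{prop:positive}, and take $\delta\le\tau/100$ small enough for Lemma~\ref{lem:close}. The scales $T_1,T_2,T$ of $\alpha,\beta,\nu$ satisfy $T^2=T_1^2+T_2^2$ and $T_1,T_2\ge\tau T$. Put $Y=\delta\tau T$ and $N=\lfloor Y/10\rfloor$, and take $\rho,\sigma$ from Lemma~\ref{lem:seed}. By Definition~\ref{def:typical}(3), each of $\alpha,\beta,\nu$ omits at most $Y/100$ of the integers in $[1,Y]$.

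We claim that there are integers $x_1>\dots>x_N\ge1$ such that $\rho_i+x_i$ is a part of both $\alpha$ and $\beta$, and $\sigma_i+2x_i$ is a part of $\nu$. Start with $i=N$ and try $x=1,2,3,\dots$ in turn. When $x$ works for the current $i$, set $x_i=x$, lower $i$ by one, and go on to the next $x$. Both $\rho_i+x$ and $\sigma_i+2x$ increase strictly from one trial to the next. They stay below $Y$ during the first $N+\lfloor3Y/100\rfloor$ trials. An integer omitted by one of the three partitions therefore causes at most one failure for that partition. So at most $\lfloor3Y/100\rfloor$ of these trials fail, which proves the claim.

Put $x=(x_1,\dots,x_N)$. The partitions $\rho+x$ and $\sigma+2x$ have distinct parts, so we can write
\[
\alpha=(\rho+x)\cup\tilde\alpha,\qquad\beta=(\rho+x)\cup\tilde\beta,\qquad\nu=(\sigma+2x)\cup\tilde\nu .
\]
Here $|\tilde\alpha|+|\tilde\beta|=|\tilde\nu|$. For large $n$, Lemma~\ref{lem:close} applies to all three partitions with $L=\log T$. Proposition~\ref{prop:positive} then gives $c^{\tilde\nu}_{\tilde\alpha,\tilde\beta}\ne0$. Since also $c^{2x}_{x,x}=1$, two applications of \eqref{eq:mono} give
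\[
c^\nu_{\alpha,\beta}\ge c^{\sigma+2x}_{\rho+x,\,\rho+x}\ge c^\sigma_{\rho,\rho}\ge(4/3)^{\binom N2}(2N)^{-N}.
\]
As $N$ is asymptotic to a positive constant times $\sqrt n$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LR}]
Combine Lemma~\ref{lem:typical} with Proposition~\ref{prop:large}.
\end{proof}

We return to decomposition numbers. Call $\lambda\in B$ \emph{separated} if
\[
r_j-r_{j-1}\ge b\bigl(\lambda^{(j-1)}_1+l(\lambda^{(j)})+1\bigr)\qquad\text{for }1\le j\le b-1 .
\]
The last bead on runner $j$ is $r_j+b(\lambda^{(j)}_1-1)$, and the first gap is $r_j-b\,l(\lambda^{(j)})$. So if $\lambda$ is separated and $j<k$, every gap on runner $k$ exceeds every bead on runner $j$ by at least $2b$. The following reduction by swapping runners is standard; compare \cite{JLM}.

\begin{Lemma}\label{lem:transfer}
Let $\lambda,\mu$ be separated partitions in any block, with $\mu^{(0)}=\emptyset$. Then $\mu$ is $b$-regular, and \eqref{eq:rouquier} holds.
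\end{Lemma}

\begin{proof}
If $\mu$ had $b$ equal nonzero parts, it would have $b$ consecutive beads lying after some gap. One of them would be on runner $0$. But every bead of $\mu$ on runner $0$ precedes every gap. So $\mu$ is $b$-regular.

Suppose that neither $\lambda$ nor $\mu$ has a removable box of residue $i$. They lie in one block, so they have the same number $h$ of addable boxes of residue $i$. Let $\lambda^+,\mu^+$ be obtained by adding all of these boxes. We use the following facts about the exact divided power functor $f_i^{(h)}$, which come from the branching rules \cite{Brundan,Kleshchev} and \cite[Proposition 5.20]{CR}.
\begin{itemize}
\item We have $f_i^{(h+1)}S^\lambda=0$, and $f_i^{(h)}S^\lambda$ has the same composition factors as $S^{\lambda^+}$.
\item A simple module killed by $f_i^{(h+1)}$ is sent by $f_i^{(h)}$ to zero or to a simple module. In the latter case it is determined by its image.
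\item The partition $\mu^+$ is $b$-regular, and $f_i^{(h)}D^\mu=D^{\mu^+}$.
\end{itemize}
It follows that $d^0_{\lambda,\mu}=d^0_{\lambda^+,\mu^+}$.

This applies whenever runner $k$ occupies the class $i-1$, runner $j$ occupies the class $i$, and, in both partitions, all gaps on runner $k$ exceed all beads on runner $j$. The effect is to translate runner $k$ by $+1$ and runner $j$ by $-1$. Call this a \emph{swap}.

Fix $1\le k\le b-1$. Call the runners $k,\dots,b-1$ \emph{upper} and the others \emph{lower}, and let each runner keep its name as it moves. Among the upper runners that have made the fewest swaps, there is always one with a lower runner immediately to its right in the cyclic order. Indeed, if the right neighbour of such a runner is upper, then that neighbour has made no more swaps, and we may pass to it. So we can go on swapping until every upper runner has made exactly $k$ swaps. Each upper runner has then passed each lower runner once.

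During this round, the relative displacement of two upper runners, or of two lower runners, stays below $b$. Upper runners only gain on lower ones. By the margin $2b$ above, every swap is therefore permitted. At the end, the upper runners have moved by $k$ and the lower runners by $k-b$. So $r_k-r_{k-1}$ has increased by $b$, while the other differences and both quotients are unchanged. In particular, the new partitions are again separated. After finitely many rounds for each $k$ we reach a Rouquier block, where Theorem~\ref{thm:rouquier} applies.
\end{proof}

We can now prove the main theorem, which we repeat here.

\mainthm*

\begin{proof}
We may assume that $w$ is large in terms of $b$, taking $\eta(w)=1$ otherwise. Take $\delta\le\frac1{100}$ from Proposition~\ref{prop:large} with $\tau=1/(2b)$, and write $c_1$ for the constant $c$ given there. Call a partition \emph{good} if it and its transpose are $\delta$-typical. Call a $k$-tuple of partitions of total size $w$ \emph{good} if each component is good and has size within $w/(4b^3)$ of $w/k$.

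For $k=b-1$ and $k=b$, almost all $k$-tuples are good. Indeed, by the Hardy-Ramanujan formula, the number of tuples with sizes $w_1,\dots,w_k$ is
\[
\exp\Bigl(\pi\sqrt{2/3}\,\sum_j\sqrt{w_j}+O(\log w)\Bigr).
\]
By strict concavity of the square root, almost all tuples satisfy the condition on sizes. Given the sizes, the components are uniformly distributed, and Lemma~\ref{lem:typical} applies.

Let $\mathcal R$ be the set of $\lambda\in B$ whose quotient is good. Let $\mathcal C$ be the set of $\mu\in B$ such that $\mu^{(0)}=\emptyset$ and $(\mu^{(1)},\dots,\mu^{(b-1)})$ is good. A good partition of size at most $w$ has at most
\[
(1+\delta)\frac{\sqrt{6w}}{\pi}\cdot\frac{\log w}2\le0.4\sqrt w\log w
\]
rows, and at most as many columns. By the hypothesis on $\spr(B)$, all members of $\mathcal R$ and $\mathcal C$ are separated. Lemma~\ref{lem:transfer} shows that the members of $\mathcal C$ are $b$-regular. By the counts in Section 2.1, $\mathcal R$ contains almost all rows of the decomposition matrix and $\mathcal C$ almost all columns. The proportions omitted depend only on $b$ and $w$.

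Fix $\lambda\in\mathcal R$ and $\mu\in\mathcal C$. By Lemma~\ref{lem:transfer}, formula \eqref{eq:rouquier} holds, and we exhibit one large term in it. For $1\le j\le b-1$ put
\[
s_j=\sum_{i<j}\bigl(|\lambda^{(i)}|-|\mu^{(i)}|\bigr),\qquad t_j=|\mu^{(j)}|-s_j .
\]
Then $s_1=|\lambda^{(0)}|$, $t_{b-1}=|\lambda^{(b-1)}|$, and $t_j+s_{j+1}=|\lambda^{(j)}|$ for $1\le j\le b-2$. The condition on sizes gives
\[
\Bigl|s_j-\frac{(b-j)w}{b(b-1)}\Bigr|\le\frac w{2b^2},\qquad
\Bigl|t_j-\frac{jw}{b(b-1)}\Bigr|\le\frac w{2b^2}.
\]
So $s_j,t_j\ge w/(2b^2)\ge\tau^2w$.

Set $\beta^0=\emptyset$, $\alpha^1=(\lambda^{(0)})^{\Tr}$ and $\beta^{b-1}=\lambda^{(b-1)}$. For the remaining $\alpha^j$ and $\beta^j$ with $1\le j\le b-1$, choose any good partitions of sizes $s_j$ and $t_j$. These exist by Lemma~\ref{lem:typical}. In the corresponding term of \eqref{eq:rouquier}, the three factors with upper index $\mu^{(0)}$, $\lambda^{(0)}$ or $\lambda^{(b-1)}$ equal $1$. Proposition~\ref{prop:large} applies to every other factor. Together with \eqref{eq:adj}, this gives
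\[
d_{\lambda,\mu}\ge d^0_{\lambda,\mu}\ge\prod_{j=1}^{b-1}\exp\bigl(c_1|\mu^{(j)}|\bigr)=\exp(c_1w).\qedhere
\]
\end{proof}

\begin{Remark}
Over $\mathbb C$ the order of growth is sharp. Since $c^\nu_{\alpha,\beta}\le2^{|\nu|}$ (see \cite{PPY}), the right side of \eqref{eq:rouquier} is at most $4^w\exp(O(\sqrt w))$.
\end{Remark}

\section{Cartan Invariants and Conjectures}

The Cartan invariant $c_{\mu,\nu}=\sum_\lambda d_{\lambda,\mu}d_{\lambda,\nu}$ is the multiplicity of $D^\nu$ in the projective cover of $D^\mu$. Theorem~\ref{thm:main} provides a whole submatrix without zeros, so the following is immediate.

\begin{Corollary}
Fix $b$, and let $B$ range over blocks of weight $w\to\infty$ with $\spr(B)\ge\sqrt w\log w$.
\begin{enumerate}
\item Almost all Cartan invariants of $B$ are at least $\exp(2cw)$.
\item There is a set containing almost all simple modules of $B$, each of which is a composition factor of every member of a set containing almost all Specht modules of $B$.
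\item Almost all pairs $(\lambda,\mu)$ in $B$, with $\mu$ a $b$-regular partition, satisfy both $\mu\unrhd\lambda^{\Reg_b}$ and $\mu^{\M_b}\unrhd\lambda^{\Tr\Reg_b}$.
\end{enumerate}
\end{Corollary}

Part (3) is consistent with unitriangularity. The $b$-regular partitions form a vanishing proportion of $B$, so the square unitriangular part of the decomposition matrix is negligible.

\begin{Remark}\label{rem:most}
A $b$-core is determined by the least gaps on its runners. This identifies the $b$-cores with a lattice of rank $b-1$, on which the size is a quadratic polynomial with positive definite leading part \cite{GKS}. The cores of size at most $X$ are thus the lattice points of an ellipsoid with axes of order $\sqrt X$. Those that violate the hypothesis of Theorem~\ref{thm:main} lie in $\binom b2$ slabs of width $O(\sqrt w\log w)$. Their proportion is therefore $O(\sqrt w\log w/\sqrt X)$.

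On the other hand, the hypothesis forces $n$ to be at least of order $w\log^2w$. For a fixed $n$, the theorem says nothing about the blocks of largest weight.
\end{Remark}

We expect that the condition on the spread is unnecessary.

\begin{Conjecture}\label{conj:all}
Fix a prime $p$. The proportion of nonzero entries in the decomposition matrix of a $p$-block of a symmetric group tends to $1$ as the weight tends to infinity, uniformly in the core.
\end{Conjecture}

Our argument does not extend to this generality. When the core is small, a typical partition has both addable and removable boxes of every residue, so the swaps in Lemma~\ref{lem:transfer} are no longer available. We do not know whether the proportion stays bounded away from zero for the principal $2$-blocks.

\begin{thebibliography}{BOX99}

\bibitem[BL01]{BL} H.~Bercovici and W.~S.~Li, \emph{Inequalities for eigenvalues of sums in a von Neumann algebra}, Oper. Theory Adv. Appl. \textbf{127}, Birkh\"auser, 2001, 113--126.

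\bibitem[BOX99]{BOX} C.~Bessenrodt, J.~B.~Olsson and M.~Xu, \emph{On properties of the Mullineux map with an application to Schur modules}, Math. Proc. Cambridge Philos. Soc. \textbf{126} (1999), 443--459.

\bibitem[Bru98]{Brundan} J.~Brundan, \emph{Modular branching rules and the Mullineux map for Hecke algebras of type A}, Proc. London Math. Soc. \textbf{77} (1998), 551--581.

\bibitem[CMT17]{CMT} J.~Chuang, H.~Miyachi and K.~M.~Tan, \emph{Parallelotope tilings and $q$-decomposition numbers}, Adv. Math. \textbf{321} (2017), 80--159.

\bibitem[CR08]{CR} J.~Chuang and R.~Rouquier, \emph{Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. \textbf{167} (2008), 245--298.

\bibitem[CT02]{CT} J.~Chuang and K.~M.~Tan, \emph{Some canonical basis vectors in the basic $U_q(\widehat{\mathfrak{sl}}_n)$-module}, J. Algebra \textbf{248} (2002), 765--779.

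\bibitem[EL41]{EL} P.~Erd\H os and J.~Lehner, \emph{The distribution of the number of summands in the partitions of a positive integer}, Duke Math. J. \textbf{8} (1941), 335--345.

\bibitem[Fay22]{Fayers} M.~Fayers, \emph{Crystals, regularisation and the Mullineux map}, J. Comb. Algebra \textbf{6} (2022), 315--352.

\bibitem[Fri93]{Fristedt} B.~Fristedt, \emph{The structure of random partitions of large integers}, Trans. Amer. Math. Soc. \textbf{337} (1993), 703--735.

\bibitem[Ful00]{Fulton} W.~Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. \textbf{37} (2000), 209--249.

\bibitem[GKS90]{GKS} F.~Garvan, D.~Kim and D.~Stanton, \emph{Cranks and $t$-cores}, Invent. Math. \textbf{101} (1990), 1--17.

\bibitem[Jam76]{James} G.~D.~James, \emph{On the decomposition matrices of the symmetric groups II}, J. Algebra \textbf{43} (1976), 45--54.

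\bibitem[JK81]{JK} G.~D.~James and A.~Kerber, \emph{The Representation Theory of the Symmetric Group}, Addison-Wesley, 1981.

\bibitem[JLM06]{JLM} G.~D.~James, S.~Lyle and A.~Mathas, \emph{Rouquier blocks}, Math. Z. \textbf{252} (2006), 511--531.

\bibitem[Kle05]{Kleshchev} A.~Kleshchev, \emph{Linear and Projective Representations of Symmetric Groups}, Cambridge University Press, 2005.

\bibitem[Kly98]{Klyachko} A.~A.~Klyachko, \emph{Stable bundles, representation theory and Hermitian operators}, Selecta Math. \textbf{4} (1998), 419--445.

\bibitem[KT99]{KT} A.~Knutson and T.~Tao, \emph{The honeycomb model of $GL_n(\mathbb C)$ tensor products I: proof of the saturation conjecture}, J. Amer. Math. Soc. \textbf{12} (1999), 1055--1090.

\bibitem[LLT96]{LLT} A.~Lascoux, B.~Leclerc and J.-Y.~Thibon, \emph{Hecke algebras at roots of unity and crystal bases of quantum affine algebras}, Comm. Math. Phys. \textbf{181} (1996), 205--263.

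\bibitem[LM02]{LM} B.~Leclerc and H.~Miyachi, \emph{Some closed formulas for canonical bases of Fock spaces}, Represent. Theory \textbf{6} (2002), 290--312.

\bibitem[Mat99]{Mathas} A.~Mathas, \emph{Iwahori-Hecke Algebras and Schur Algebras of the Symmetric Group}, American Mathematical Society, 1999.

\bibitem[PPY19]{PPY} I.~Pak, G.~Panova and D.~Yeliussizov, \emph{On the largest Kronecker and Littlewood-Richardson coefficients}, J. Combin. Theory Ser. A \textbf{165} (2019), 44--77.

\bibitem[Pit97]{Pittel} B.~Pittel, \emph{On a likely shape of the random Ferrers diagram}, Adv. in Appl. Math. \textbf{18} (1997), 432--488.

\bibitem[Pit99]{PittelDom} B.~Pittel, \emph{Confirming two conjectures about the integer partitions}, J. Combin. Theory Ser. A \textbf{88} (1999), 123--135.

\bibitem[Ver96]{Vershik} A.~M.~Vershik, \emph{Statistical mechanics of combinatorial partitions, and their limit shapes}, Funct. Anal. Appl. \textbf{30} (1996), 90--105.

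\bibitem[WY18]{WY} A.~Wang and G.~Yue, \emph{Relationship between Mullineux involution and the generalized regularization}, arXiv preprint, December 2018.

\end{thebibliography}

\end{document}
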